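# Propagation of chaos for density-dependent diffusions with an arbitrary monotone nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbu and Röckner represented the solution of $\partial_tu+\operatorname{div}(b(u)u)\in\Delta\beta(u)$, with $\beta$ maximal monotone, as the law of a McKean–Vlasov diffusion. We derive this equation from the natural system of $N$ particles whose noise depends on the empirical density smoothed at scale $\varepsilon$. Convergence holds in every dimension, for every bounded initial density, and in the whole moderate regime $\varepsilon\to0$, $N\varepsilon^d\to\infty$. The nonlinearity $\beta$ may be degenerate and discontinuous. Without drift, the mean squared $H^{-1}$ error is $O(\varepsilon+(N\varepsilon^d)^{-1})$. For continuous $\beta$ we also prove propagation of chaos on path space.

## 1. The problem and the results

Barbu and Röckner [BR1] study
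$$\partial_tu+\operatorname{div}F(u)=\Delta\eta,\qquad \eta\in\beta(u),\qquad u|_{t=0}=u_0,\qquad F(r)=r\,b(r),\tag{1}$$
on $[0,T]\times\mathbb R^d$. They construct a solution and deduce that there is a weak solution of
$$dY_t=b(u(t,Y_t))\,dt+\sqrt{2(\eta/u)(t,Y_t)}\,dW_t,\qquad \operatorname{Law}(Y_t)=u_t\,dx.\tag{2}$$
Here the process is built from the solution of the PDE. The converse problem is to derive (1) and (2) from finitely many particles. Writing $\beta(r)=r\,a(r)$, the natural system is that of Jourdain and Méléard [JM]:
$$dX^i_t=b(w_t(X^i_t))\,dt+\sqrt{2a(w_t(X^i_t))+2\delta}\;dW^i_t,\qquad w_t=K_\varepsilon*\mu^N_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}.\tag{3}$$
The $W^i$ are independent Brownian motions, the $X^i_0$ are independent with density $u_0$, and $K_\varepsilon=\varepsilon^{-d}K(\cdot/\varepsilon)$. The viscosity $\delta\in[0,1]$ may be zero.

### Previous results

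- Jourdain and Méléard [JM] proved propagation of chaos for smooth, uniformly elliptic (possibly matrix-valued) coefficients and smooth data, with $\varepsilon$ decreasing logarithmically in $N$. Chen, Daus, Holzinger and Jüngel [CDHJ] treated nondegenerate cross-diffusion systems, also under a logarithmic scaling.
- Belaribi, Cuvelier and Russo [BCR] used (3) with a Gaussian kernel as an algorithm for $\beta(r)=r^3$ and for the self-organized criticality model $\beta(r)=r\mathbf 1_{r>r_c}$. They assumed propagation of chaos, and noted that no such result was known for discontinuous $\beta$.
- Wodnicki [Wo] treats a doubly smoothed variant of (3) for $\beta(r)=r^m$, with potentials. He takes the limits $N\to\infty$, $\varepsilon\to0$, $\delta\to0$ one after another.
- More is known when the nonlinear diffusion is generated by a repulsive *drift* [Oe1, Oe2, FP]. For that model Kim and Park [KP] reach the full regime $N\varepsilon^d\to\infty$ for $\beta(r)=r^m$, $m\ge2$. They obtain a rate when the viscosity is positive and the data are regular and positive. Those particles do not approximate (2).

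To my knowledge, convergence of (3) to (1) under an algebraic relation between $N$ and $\varepsilon$ was open even for the porous medium equation.

### Standing assumptions

- The function $a:[0,\infty)\to[0,\infty)$ is locally bounded and $r\mapsto ra(r)$ is nondecreasing. We let $\beta$ be the graph of $ra(r)$ with its jumps filled in, so $\beta(0)=\{0\}$.
- The drift $b:[0,\infty)\to\mathbb R^d$ is bounded and continuous, and $u_0$ is a bounded probability density.
- The kernel $K$ is an even continuous probability density with finite second moment and $\hat K\ge0$. The Gaussian is an example.

For fixed $N$ and $\varepsilon$ the coefficients of (3) are bounded. A weak solution exists if $a$ is continuous, or if $a>0$ on $(0,\infty)$, or if $\delta>0$ (Skorokhod's theorem and [Kr, §2.6]). Our results hold for every weak solution.

A *weak solution* of (1) is a pair $(u,\eta)$ such that:

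- $t\mapsto u_t$ is a narrowly continuous curve of probability measures starting at $u_0$, with density $u\in L^2((0,T)\times\mathbb R^d)$;
- $\eta\in\beta(u)$ a.e. and $u\eta\in L^1$;
- equation (1) holds in distributions.

Then $\eta\le Cu+u\eta$ is integrable. From [BR1, §3] we use only this fact: *there is a weak solution with $0\le u\le\|u_0\|_\infty$.* It is the solution meant in the theorems. Under their hypotheses it is the only weak solution (Proposition 7).

### New results

The following condition holds for every $\beta$ when $b=0$:
$$|F(r)-F(r')|^2\le L\,(r-r')(p-p')\qquad\text{for all }p\in\beta(r),\ p'\in\beta(r').\tag{C}$$

**Theorem 1 (rate).** *Assume (C). There are $c,C>0$ such that, whenever $\varepsilon+(N\varepsilon^d)^{-1}\le c$,*
$$\sup_{t\le T}\mathbb E\,\|K_\varepsilon*\mu^N_t-u_t\|_{H^{-1}}^2\le C\Big(\varepsilon+\delta+\frac1{N\varepsilon^d}\Big).$$
*The constants depend only on $d,T,K,L,\|u_0\|_\infty$ and the supremum of $a$ on $[0,2\|u_0\|_\infty+1]$.*

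For $\delta\le\varepsilon=N^{-1/(d+1)}$ the bound is $CN^{-1/(d+1)}$. No regularity of $\beta$ or $u$ is needed.

The next theorem allows any bounded continuous drift when $\beta$ is strictly increasing. Let $d_{BL}$ be the bounded Lipschitz distance.

**Theorem 2 (general drift).** *Assume $\liminf_{r\to\infty}a(r)>0$, and that either (C) holds or $\beta$ is strictly increasing. Let $\varepsilon\to0$, $\delta\to0$ and $N\varepsilon^d\to\infty$. Then $\sup_{t\le T}d_{BL}(\mu^N_t,u_t)\to0$ in probability. If $\beta$ is strictly increasing, then also $w\to u$ in $L^2((0,T)\times\mathbb R^d)$, in probability.*

The condition at infinity can always be arranged by changing $a$ above $2\|u_0\|_\infty$. This changes neither $u$ nor (2).

**Theorem 3 (paths).** *In the setting of Theorem 2, suppose that $\beta(u(t,x))$ is a single point for a.e. $(t,x)$. This holds if $\beta$ is continuous. Let $Q^N=N^{-1}\sum_i\delta_{X^i}$, a random measure on $\mathcal C=C([0,T];\mathbb R^d)$.*

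*(a) The sequence $(Q^N)$ is tight, and every limit in law is almost surely the law of a weak solution of (2).*

*(b) Suppose also that $|b(r)-b_0|^2\le La(r)$ on $(0,\|u_0\|_\infty]$ for some $b_0\in\mathbb R^d$ and $L>0$. Then the weak solutions of (2) have a unique law $Q$, and $Q^N\to Q$ in probability.*

The condition in (b) follows from (C), and also from $\inf a>0$. For exchangeable solutions, (b) says that $(X^1,\dots,X^k)$ converges in law to $Q^{\otimes k}$ for each $k$ [Sz]. All three theorems apply to $\partial_tu=\Delta u^m$ for every $m\ge1$, with $\delta=0$ and no truncation. Section 7 shows that the condition $N\varepsilon^d\to\infty$ cannot be dropped.

**Method.** The key observation is that, because $\hat K\ge0$, the measure $n=\mu^N/w$ is asymptotically dominated by Lebesgue measure, for *every* configuration of particles. Since $\mu^N=w\,n$ and $a(w)\mu^N=\beta(w)\,n$, the monotonicity of $\beta$ can then be used directly on the particle system.

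The other tools are classical: the $H^{-1}$ method [BC] (used for lattice walks in [BMM]), modulated energies [Se], Varadhan's use of Itô's formula on a Green function to identify a Young measure [Va], and Carrillo's doubling of variables [Ca].

## 2. Three lemmas

If $\nu$ is the sum of a finite measure and an $L^2$ function, possibly vector-valued, put
$$\|\nu\|_\varepsilon^2=\langle\nu,K_\varepsilon*\nu\rangle.$$
Since $0\le\hat K\le1$, this is a Hilbert seminorm and $\|K_\varepsilon*\nu\|_2\le\|\nu\|_\varepsilon$. Also $\hat K\in L^1$ and $K(0)>0$.

**Lemma 4.** *Let $\mu=N^{-1}\sum_i\delta_{x_i}$, $w=K_\varepsilon*\mu$ and $n=\mu/w$.*

*(a) For any weights $g_i$, writing $g\mu=N^{-1}\sum_i g_i\delta_{x_i}$,*
$$\int |g|^2w\,d\mu-\|g\mu\|_\varepsilon^2=\frac1{2N^2}\sum_{i,j}|g_i-g_j|^2K_\varepsilon(x_i-x_j)\ge0.$$
*In particular $\|fn\|_\varepsilon^2\le\int|f|^2dn$.*

*(b) Every ball $B$ of radius $R\ge\varepsilon$ has $n(B)\le CR^d$.*

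*(c) If $\psi\in L^2\cap C_b$ is vector-valued and $\varphi=|\psi|^2$, then*
$$\|\psi\,(n-dx)\|_\varepsilon^2+\int\varphi\,dn-\int\varphi\,dx\le\int e_\psi\,dn,$$
*where $e_\psi(x)=(\varphi-K_\varepsilon*\varphi)(x)+\int K_\varepsilon(y)|\psi(x+y)-\psi(x)|^2dy$.*

*Proof.* For (a), expand the square. Then take $g=f/w$.

For (b), choose $c_0,r_0>0$ with $K\ge c_0$ on $\{|x|\le r_0\}$. On a set $A$ of diameter at most $r_0\varepsilon$ we have $w\ge c_0\varepsilon^{-d}\mu(A)$, so $n(A)\le\varepsilon^d/c_0$. Cover $B$ by $C(R/\varepsilon)^d$ such sets.

For (c), part (a) gives
$$\|\psi(n-dx)\|_\varepsilon^2\le\int\varphi\,dn-2\int\psi\cdot(K_\varepsilon*\psi)\,dn+\int\varphi\,dx,$$
and $e_\psi=2\varphi-2\psi\cdot(K_\varepsilon*\psi)$. ∎

From now on write $\mu=\mu^N$ and
$$w_i=w_t(X^i_t),\qquad a_i=a(w_i)+\delta,\qquad b_i=b(w_i),\qquad \kappa=\frac{K(0)}{N\varepsilon^d}.$$
The symbols $\mathsf a\mu$ and $\mathsf b\mu$ denote $\mu$ weighted by $(a_i)$ and $(b_i)$.

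**Lemma 5.** *Let $G$ be even, with $0\le\hat G\in L^1$ and $|k|^2\hat G\le\hat K_\varepsilon$. Let $g_i(t)$ be bounded adapted Lipschitz processes. Let $f_t$ be deterministic and absolutely continuous in $t$ with values in $L^1$. Put $\nu=g\mu-f\,dx$ and $\mathcal E=\langle\nu,G*\nu\rangle$. Then*
$$d\mathcal E=2\big[\langle g\mathsf a\mu,\Delta G*\nu\rangle+\langle g\mathsf b\mu,\nabla G*\nu\rangle+\langle\dot g\mu-\dot f,G*\nu\rangle+\mathfrak d\big]dt+dM,$$
*where $0\le\mathfrak d\le\kappa\int g^2\mathsf a\,d\mu$, and $M$ is a martingale with $d\langle M\rangle\le8\kappa\,\mathcal E\int g^2\mathsf a\,d\mu\,dt$.*

*Proof.* We have $G\in C_b^2$, $\nabla G(0)=0$ and $0\le-\Delta G(0)\le K_\varepsilon(0)$. Apply Itô's formula. The terms $G(X^i-X^i)$ are constant, which produces the correction $\mathfrak d=-\Delta G(0)N^{-2}\sum_i g_i^2a_i$. The martingale is
$$dM=\frac2N\sum_i g_i\sqrt{2a_i}\,(\nabla G*\nu)(X^i)\cdot dW^i.$$
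By Cauchy–Schwarz in Fourier variables, $|\nabla G*\nu|^2\le-\Delta G(0)\,\mathcal E$. ∎

**Lemma 6.** *Let $v_t$ be a narrowly continuous curve of signed measures of bounded total variation, with a density $v$ for a.e. $t$. Suppose*
$$\partial_tv=\Delta z-\operatorname{div}(f+b_0v)$$
*with $z\in L^1$, $f\in L^1\cap L^2$ and $b_0\in\mathbb R^d$. Suppose also $|z(t,x)v(t,y)|\le h(t,x)+h(t,y)$ for some $h\in L^1$. Then for every $L>0$,*
$$e^{-Lt}\|v_t\|_{H^{-1}}^2+\int_0^te^{-Ls}\int\Big(2zv-\frac{|f|^2}L\Big)dx\,ds\le\|v_0\|_{\dot H^{-1}}^2.$$

*Proof.* Let $P_\tau$ be the heat kernel, $0<\lambda\le1$, $G=(\lambda-\Delta)^{-1}P_\tau$ and $E(t)=\langle v_t,G*v_t\rangle$. The constant drift does not contribute to $E'$, so
$$E'\le-2\langle z,P_\tau*v\rangle+2\lambda\langle z,G*v\rangle+\|f\|_2^2/L+LE.$$
Multiply by $e^{-Lt}$ and integrate. We have $E(0)\le\|v_0\|^2_{\dot H^{-1}}$ and $E(t)\ge\|P_{\tau/2}*v_t\|^2_{H^{-1}}$. Let $\lambda\to0$, so that $\|\lambda G\|_\infty\to0$. Then let $\tau\to0$, using generalized dominated convergence with $|z\,(P_\tau*v)|\le h+P_\tau*h$. ∎

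Monotonicity gives
$$p\,r'\le pr+p'r'\qquad\text{for }p\in\beta(r),\ p'\in\beta(r').\tag{4}$$
Hence Lemma 6 applies to the difference of two weak solutions of (1).

## 3. Proof of Theorem 1

Assume $\varepsilon\le1$ and $\kappa\le1$, and put $R=\sqrt\varepsilon$. Let $\varrho$ be a smooth even probability density supported in the unit ball, and write $f^R=\varrho_R*f$. In this section $F^R$ means $(F(u))^R$. The functions $u$ and $\eta\le Cu$ are bounded in $L^1\cap L^\infty$, uniformly in time.

**Step 1: a covariance bound.** Put $\varphi=(u\eta)^R$ and $\Gamma=\int(\varphi-u^R\eta^R)\,dx$. Then
$$\Gamma=\frac12\iiint\varrho_R(y)\varrho_R(y')\big(u(x-y)-u(x-y')\big)\big(\eta(x-y)-\eta(x-y')\big)\,dx\,dy\,dy'\ge0.$$
Apply Lemma 6 and (C) to the difference of the two translates of $u$. The initial difference has $\dot H^{-1}$ norm at most $|y-y'|\,\|u_0\|_2$. Therefore
$$\int_0^T\Gamma\,dt\le CR^2=C\varepsilon.\tag{5}$$

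**Step 2: comparison of $n$ with Lebesgue measure.** By (C), $|F(u)|^2\le Lu\eta$, so $|F^R|^2\le L\varphi$. Define
$$\psi=\Big(\frac{F^R}{\sqrt{2L}},\ \sqrt{\varphi-\frac{|F^R|^2}{2L}}\Big),\qquad \Theta=R^{-d}\,\mathbf 1_{B_R}*(u\eta),$$
so that $|\psi|^2=\varphi$. Using $|\nabla\varrho|^2\le C\varrho$ and Cauchy–Schwarz,
$$|D^2\varphi|+|\nabla\sqrt\varphi|^2+|\nabla F^R|^2\le CR^{-2}\Theta.$$
On the cone $|F^R|\le\sqrt L\sqrt\varphi$, the vector $\psi$ is a Lipschitz function of $(\sqrt\varphi,F^R)$. So $|\nabla\psi|^2\le CR^{-2}\Theta$ as well. Since $K$ is even, Taylor's formula gives
$$e_\psi(x)\le CR^{-2}\int K_\varepsilon(y)|y|^2\int_0^1\Theta(x+\theta y)\,d\theta\,dy.$$
By Lemma 4(b), $\int\Theta(x+y)\,n(dx)\le C\|u\eta\|_1$ for every $y$. Hence $\int e_\psi\,dn\le C\varepsilon^2/R^2=C\varepsilon$. With $\mathcal S=\|\psi(n-dx)\|_\varepsilon^2$, Lemma 4(c) gives
$$\int\varphi\,dx-\int\varphi\,dn\ge\mathcal S-C\varepsilon.\tag{6}$$

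**Step 3: the dissipation.** Put $p=w\,a(w)$, so that $a(w)\mu=p\,n$ and $b(w)\mu=F(w)\,n$. Put $A=\int a(w)\,d\mu$. By monotonicity of $\beta$,
$$\mathcal I:=\iint\varrho_R(x-y)\,\big(p(x)-\eta(y)\big)\big(w(x)-u(y)\big)\,dy\,n(dx)\ge0.$$
Expanding the product,
$$\mathcal I=\langle a(w)\mu,\,w-u^R\rangle-\langle\mu,\eta^R\rangle+\int\varphi\,dn.$$
Let $\nu=\mu-u^Rdx$. For $f=u$ and $f=\eta$ we have $\|K_\varepsilon*f^R-f^R\|_\infty\le C\varepsilon^2/R^2=C\varepsilon$. Together with (6), this yields
$$\begin{aligned}\langle a(w)\mu-\eta^R,K_\varepsilon*\nu\rangle&\ge\mathcal I-\int\varphi\,dn+\int u^R\eta^Rdx-C\varepsilon(1+A)\\&\ge\mathcal I+\mathcal S-\Gamma-C\varepsilon(1+A).\end{aligned}\tag{7}$$

For the drift, write $b(w)\mu-F^R=(F(w)-F^R)\,n+F^R(n-dx)$. Lemma 4(a), Jensen's inequality and (C) give
$$\|b(w)\mu-F^R\|_\varepsilon\le\sqrt{L\mathcal I}+\sqrt{2L\mathcal S}.\tag{8}$$

Finally, $p(x)\le Cw(x)+4(p(x)-\eta(y))(w(x)-u(y))$. Indeed, if $w\le2\|u_0\|_\infty+1$ or $p\le2\|\eta\|_\infty$, then $p\le Cw$. Otherwise $(p-\eta)(w-u)\ge pw/4\ge p/4$. Integrating,
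$$A\le C+4\mathcal I.\tag{9}$$

**Step 4: Gronwall's inequality.** Let $\lambda=\varepsilon^{2d}$ and $G=(\lambda-\Delta)^{-1}K_\varepsilon$, so $\Delta G=\lambda G-K_\varepsilon$. Splitting the Fourier integral at $|k|=1$,
$$0\le G\le G(0)\le C\lambda^{-1/2}+K_\varepsilon(0)\le C\varepsilon^{-d}.$$
Thus $|\lambda G*\nu|\le C\varepsilon$. Also $\Delta G*\nu\le C\varepsilon+\|u\|_\infty$, so the viscosity contributes at most $C\delta$ below. With $\mathcal E=\langle\nu,G*\nu\rangle$, we have $|\langle\sigma,\nabla G*\nu\rangle|\le\|\sigma\|_\varepsilon\,\mathcal E^{1/2}$ for any $\sigma$.

Apply Lemma 5 with $g=1$, $f=u^R$ and $\dot f=\Delta\eta^R-\operatorname{div}F^R$. By (7), (8) and (9),
$$d\mathcal E\le\big[-\mathcal I-\mathcal S+3L\mathcal E+2\Gamma+C\delta+C(\varepsilon+\kappa)(1+\mathcal I)\big]dt+dM.$$
When $C(\varepsilon+\kappa)\le1$, the terms in $\mathcal I$ have a nonpositive sum. By independence of the initial positions,
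$$\mathbb E\,\mathcal E_0\le G(0)/N+\|u_0-u_0^R\|_{\dot H^{-1}}^2\le C(\kappa+\varepsilon).$$
So (5) and Gronwall's inequality give $\sup_t\mathbb E\,\mathcal E_t\le C(\varepsilon+\delta+\kappa)$. Since $\lambda\le1$ and $\hat K^2\le\hat K$,
$$\|w-u\|_{H^{-1}}\le\mathcal E^{1/2}+\|K_\varepsilon*u^R-u\|_{H^{-1}}\le\mathcal E^{1/2}+C(\varepsilon+R).$$
This proves Theorem 1. ∎

## 4. Uniqueness for the limit equations

Limits of the particle system are not known in advance to be bounded or to satisfy entropy inequalities. So we need uniqueness among all weak solutions.

**Proposition 7.** *Assume (C), or that $\beta$ is strictly increasing and unbounded. Then (1) has only one weak solution.*

*Proof.* Let $(u_1,\eta_1)$ be a weak solution and $(u_2,\eta_2)$ the bounded one. It suffices to show $u_1=u_2$, since $\eta_1-\eta_2$ is then harmonic and integrable, hence zero. Under (C) this follows from Lemma 6.

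Now let $\beta$ be strictly increasing and unbounded. Then $\gamma=\beta^{-1}$ and $\Phi=F\circ\gamma$ are continuous on $[0,\infty)$.

*Step 1: every weak solution $(u,\eta)$ has $\nabla\eta\in L^2$.* Extend $\beta$ to an odd graph. For $0<\sigma<1$, the set $\{(r+\sigma p,\,p+\sigma r):p\in\beta(r)\}$ is the graph of an increasing bi-Lipschitz function $\beta_\sigma$. For $\tilde F\in C_c^\infty$, solve the uniformly parabolic problem
$$\partial_tv=\Delta\zeta-\operatorname{div}\tilde F,\qquad\zeta=\beta_\sigma(v),\qquad v_0=u_0.$$
Its solution lies in $C([0,T];L^1)$. The maximum principle and the energy estimate give, uniformly in $\sigma$,
$$|v|\le\|u_0\|_\infty+T\|\operatorname{div}\tilde F\|_\infty,\qquad\|\nabla\zeta\|_2^2\le C+\|\tilde F\|_2^2.$$
Write $(v,\zeta)=(r+\sigma p,p+\sigma r)$ with $p\in\beta(r)$. By monotonicity,
$$(\eta-\zeta)(u-v)\ge-\sigma(|r|u+|p|\eta)\ge-C_{\tilde F}\,\sigma\,(u+\eta).$$
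Lemma 6 applies to $u-v$, by (4) and the boundedness of $v$ and $\zeta$. It gives
$$\sup_t\|u_t-v_t\|_{H^{-1}}^2\le C\|F(u)-\tilde F\|_2^2+C_{\tilde F}\,\sigma.$$
Let $\sigma\to0$ and then $\tilde F\to F(u)$ in $L^2$. Then $\Delta\zeta\to\Delta\eta$ in distributions, so $\Delta\eta=\operatorname{div}Z$ for some $Z\in L^2$. Since $\eta\in L^1$, the Fourier transform gives $\nabla\eta\in L^2$. In particular $\partial_tu\in L^2(0,T;H^{-1})$.

*Step 2: a Kato inequality*, following [Ca]. Let $\vartheta$ be bounded, Lipschitz and nondecreasing, and let $B$ be a primitive of $\vartheta\circ\beta$. Convexity gives $B(u_t)-B(u_{t-h})\le\vartheta(\eta_t)(u_t-u_{t-h})$. Divide by $h$ and let $h\downarrow0$, as in [AL]. For test functions $\chi\ge0$ we obtain
$$-\iint B(u)\,\partial_t\chi\le\iint(\Phi(\eta)-\nabla\eta)\cdot\nabla(\vartheta(\eta)\chi).\tag{10}$$

Regard $u_1,\eta_1$ as functions of $(t,x)$, and $u_2,\eta_2$ as functions of $(s,y)$. Let $H_\sigma(q)=\min(1,q_+/\sigma)$ and $H=H_\sigma(\eta_1-\eta_2)$. Take a test function $\chi(t,x,s,y)\ge0$. Use (10) for $u_1$ with $\vartheta=H_\sigma(\cdot-\eta_2)$, and for $u_2$ with $\vartheta=-H_\sigma(\eta_1-\cdot)$. The corresponding primitives
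$$B_1=\int_{u_2}^{u_1}H_\sigma(\beta(r)-\eta_2)\,dr,\qquad B_2=\int_{u_2}^{u_1}H_\sigma(\eta_1-\beta(r))\,dr$$
increase to $(u_1-u_2)_+$ as $\sigma\downarrow0$, by strict monotonicity.

Add the two inequalities and integrate in the remaining variables. A function of $(s,y)$ integrates to zero against $\nabla_x(H\chi)$, and symmetrically. So, with $D=\nabla_x+\nabla_y$,
$$-\int(B_1\partial_t\chi+B_2\partial_s\chi)\le\int\big[\Phi(\eta_1)-\Phi(\eta_2)-D(\eta_1-\eta_2)\big]\cdot D(H\chi).$$
The term $-\chi H_\sigma'\,|D(\eta_1-\eta_2)|^2$ is nonpositive. The expression $H_\sigma'\,(\Phi(\eta_1)-\Phi(\eta_2))\cdot D(\eta_1-\eta_2)$ equals
$$\operatorname{div}_x\!\int_0^{\eta_1}\!H_\sigma'(q-\eta_2)(\Phi(q)-\Phi(\eta_2))\,dq-\operatorname{div}_y\!\int_0^{\eta_2}\!H_\sigma'(\eta_1-q)(\Phi(\eta_1)-\Phi(q))\,dq.$$
Both integrals tend to zero uniformly as $\sigma\to0$, because $\Phi$ is uniformly continuous on $[0,\|\eta_2\|_\infty+1]$. Let $\sigma\to0$, and then concentrate $\chi$ on the diagonal. We get
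$$\partial_t(u_1-u_2)_++\operatorname{div}\big[\mathbf 1_{u_1>u_2}(F(u_1)-F(u_2))\big]\le\Delta(\eta_1-\eta_2)_+.$$
All three differentiated functions are integrable. Hence $\int(u_1-u_2)_+dx$ is nonincreasing in $t$ outside a null set.

*Step 3: the initial value.* By Step 1, $\|u_1(t)-u_2(t)\|_{H^{-1}}\le C\sqrt t$. Evaluate both solutions at $(t,x)$, and let $\chi(x)$ be a cutoff. As $\tau\to0$,
$$\frac1\tau\int_0^\tau\!\!\int\chi H\,(u_1-u_2)\le C\|\chi H\|_{L^2(0,\tau;H^1)}\to0.$$
Moreover,
$$(u_1-u_2)_+\le H\,(u_1-u_2)+\gamma(\eta_2+\sigma)-\gamma(\eta_2),$$
and the last difference tends to zero uniformly as $\sigma\to0$. The family $(u_1(t))_t$ is tight, so the cutoff can be removed. Thus $\tau^{-1}\int_0^\tau\int(u_1-u_2)_+\to0$. By Step 2, $u_1\le u_2$. The masses are equal, so $u_1=u_2$. ∎

The next argument is of the type used in [BRR, BR2].

**Proposition 8.** *If $|b(r)-b_0|^2\le La(r)$ on $(0,\|u_0\|_\infty]$, then all weak solutions of (2) have the same law.*

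*Proof.* By continuity of $b$, we have $|b(u)-b_0|^2\le L\eta/u$ on $\{u>0\}$. Let $Q_1,Q_2$ be solution laws under which $(\omega_{t_1},\dots,\omega_{t_k})$ has the same distribution, where $t_1<\dots<t_k$. This holds for $k=1$.

Let $\xi$ be a bounded function of these coordinates. For $t\ge t_k$, let $v_t$ be the image of $\xi\,(Q_1-Q_2)$ under $\omega\mapsto\omega_t$. Then $|v|\le Cu$ and $v_{t_k}=0$. By the martingale property, $v$ solves the equation of Lemma 6 with $z=(\eta/u)v$ and $f=(b(u)-b_0)v$. Since $|f|^2\le Lzv$, the lemma gives $v=0$. Induction on $k$ completes the proof. ∎

## 5. Proof of Theorem 2

Define a random measure on $[0,T]\times\mathcal C\times[0,\infty)^2$, with coordinates $(t,\omega,r,\alpha)$, by
$$\Pi^N=dt\,\frac1N\sum_i\delta_{(X^i,\,w_i(t),\,a_i(t))},\qquad\text{and put}\qquad D^N=\int r\alpha\,d\Pi^N.$$
Both are functions of $Q^N$. Since $a$ is locally bounded and $\liminf_{r\to\infty}a(r)>0$, we have $\Pi^N$-a.e.
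$$\alpha\le C_\theta+\theta\,r\alpha\quad\text{for every }\theta>0,\qquad r\le C(1+r\alpha).\tag{11}$$

**Step 1: an energy inequality.** For $\tau\le1$ take $G=K_\varepsilon*\int_0^\tau P_s\,ds$. Then
$$\Delta G=P_\tau*K_\varepsilon-K_\varepsilon,\qquad\hat G\le\tau\hat K_\varepsilon,\qquad|k|\hat G\le\sqrt\tau\,\hat K_\varepsilon.$$
Apply Lemma 5 with $f=0$. Use $\mathcal E_T\ge0$ and $\|g\mu\|_\varepsilon^2\le\|g\|_\infty^2\int w\,d\mu$. This gives
$$\int_0^T\langle g\mathsf a\mu,K_\varepsilon*(g\mu)\rangle\,dt\le\int_0^T\langle g\mathsf a\mu,P_\tau*K_\varepsilon*(g\mu)\rangle\,dt+C_g\mathcal R+\tfrac12M_T,\tag{12}$$
where
$$\mathcal R=\tau\|\mu_0\|_\varepsilon^2+\int(\sqrt\tau\,r+\kappa\alpha)\,d\Pi^N,\qquad\mathbb E\|\mu_0\|^2_\varepsilon\le\kappa+\|u_0\|_2^2.$$

For $g=1$, the left side of (12) is $D^N$. The first term on the right is at most $C\tau^{-d/2}\int\alpha\,d\Pi^N$. Take expectations and use (11), choosing first $\tau$ small and then $\theta$ small. We obtain
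$$\sup_N\mathbb E\,D^N<\infty,\qquad\text{and hence}\qquad\mathbb E\,\mathcal R\le C(\sqrt\tau+\kappa)\ \text{ for all }\tau\le1.\tag{13}$$

**Step 2: compactness.** By (11), $\int_s^ta_i\le C_\theta(t-s)+\theta\int_0^Ta_iw_i$. With (13), this shows that the clocks $\int_0^\cdot a_i$ are tight in $C[0,T]$ when $i$ is chosen uniformly at random. The martingale parts of the $X^i$ are Brownian motions run with twice these clocks, and the drifts are bounded. Hence $(\mathbb E\,Q^N)$ is tight, and so is the sequence of triples $(Q^N,\Pi^N,D^N)$.

Pass to a subsequence and to a Skorokhod representation, so that $(Q^N,\Pi^N,D^N)\to(Q,\Pi,D)$ almost surely. The following then hold almost surely.

- The function $\alpha$ is uniformly integrable under $(\Pi^N)$, by (11).
- We have $r\alpha\in\beta(r)$ $\Pi$-a.e., because the graph $\beta$ is closed.
- The measures $\mu^N_t$ converge to the marginals of $Q$ in $d_{BL}$, uniformly in $t$.
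- These marginals have a density in $L^2_{t,x}$, because $\iint w^2\le\int r\,d\Pi^N$ is bounded.

Until the end of Step 4, $u$ denotes this possibly random density. The image of $\Pi$ under $(t,\omega,r,\alpha)\mapsto(t,\omega_t)$ is $u\,dt\,dx$. Let $\pi_{t,x}$ be the conditional law of $\Pi$ given $(t,\omega_t)=(t,x)$. Put
$$[f]=\int f\,d\pi_{t,x},\qquad\eta=u\,[\alpha].$$

Let $s<s'$ and $f\in C_c^\infty(\mathbb R^d)$, and let $\xi\in C_b(\mathcal C)$ depend only on $\omega|_{[0,s]}$. Apply Itô's formula to $N^{-1}\sum_i\xi(X^i)(f(X^i_{s'})-f(X^i_s))$. The martingale term has variance $O(1/N)$. So, almost surely,
$$\int\xi\,\big(f(\omega_{s'})-f(\omega_s)\big)\,dQ=\int_s^{s'}\!\!\int u\,\big([\xi\alpha]\,\Delta f+[\xi b(r)]\cdot\nabla f\big)\,dx\,dt.\tag{14}$$

**Step 3: a harmonic mean inequality.** For a function $g(t,x,r,\alpha)$, put $g_i=g(t,X^i_t,w_i,a_i)$ and
$$\mathcal D^N(g)=\frac1{2N^2}\int_0^T\sum_{i,j}(g_i-g_j)^2K_\varepsilon(X^i_t-X^j_t)\,dt.$$
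By Lemma 4(a),
$$\mathcal D^N(g)\le\int rg^2\,d\Pi^N-\iint|K_\varepsilon*(g\mu)|^2.$$
If $g\in C_c$, then $K_\varepsilon*(g\mu)\to u[g]$ in distributions. Lower semicontinuity of the $L^2$ norm gives
$$0\le\limsup_N\mathcal D^N(g)\le\iint\big(u[rg^2]-u^2[g]^2\big).\tag{15}$$
By dominated convergence, the right side is also nonnegative for $g=\chi(t,x)/(r+\sigma)$ with $\chi\in C_c$ and $\sigma>0$. Hence $u^2[1/(r+\sigma)]^2\le u[1/(r+\sigma)]$ a.e. Letting $\sigma\to0$,
$$u\,[1/r]\le1\quad\text{a.e.}\tag{16}$$
In particular $r>0$ $\Pi$-a.e.

**Step 4: identification of the limit.** Define a probability measure $\varpi_{t,x}$ on the graph of $\beta$, with coordinates $(r,p)$, as follows. Take the image of $(u/r)\,\pi_{t,x}$ under $(\omega,r,\alpha)\mapsto(r,r\alpha)$. By (16) its mass is at most one; place the remaining mass at $(0,0)$. Then
$$\int r\,d\varpi=u,\qquad\int p\,d\varpi=\eta,\qquad\int F(r)\,d\varpi=u[b(r)],\qquad\int rp\,d\varpi=u[r\alpha]=:h.$$
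By monotonicity,
$$h-u\eta=\frac12\iint(r-r')(p-p')\,d\varpi\,d\varpi\ge0.$$
Consequently $D\ge\int r\alpha\,d\Pi=\iint h\ge\iint u\eta$.

For the reverse inequality, take expectations in (12) with $g=1$ and let $N\to\infty$. The variables $\int\alpha\,d\Pi^N$ are uniformly integrable by (11) and (13), and $P_\tau*w\to P_\tau*u$ uniformly. With Fatou's lemma,
$$\mathbb E\,D\le\mathbb E\iint\eta\,(P_\tau*u)+C\sqrt\tau.$$
Integrating (4) gives $\eta(t,x)u(t,y)\le h(t,x)+h(t,y)$. So generalized dominated convergence applies as $\tau\to0$, and $\mathbb E\,D\le\mathbb E\iint u\eta$. Therefore, almost surely,
$$D^N\to\int r\alpha\,d\Pi,\qquad h=u\eta\ \text{ a.e.}\tag{17}$$

For a.e. $(t,x)$, any two points of the support of $\varpi_{t,x}$ thus share a coordinate. So the support lies in a single vertical or horizontal segment of the graph of $\beta$, possibly reduced to a point. That segment contains the barycentre $(u,\eta)$, so $\eta\in\beta(u)$.

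Under either hypothesis of the theorem, $F(r)$ is constant on such a segment. Hence $u[b(r)]=F(u)$. By (14) with $\xi=1$, the pair $(u,\eta)$ is a weak solution of (1). By Proposition 7 it is the bounded solution. The limit is deterministic and independent of the subsequence, so the first assertion of Theorem 2 follows.

If $\beta$ is strictly increasing, the segment is vertical, so $r=u$ $\Pi$-a.e. By (11) and (17), $r$ is uniformly integrable under $(\Pi^N)$. Therefore
$$\limsup_N\iint w^2\le\int r\,d\Pi=\iint u^2.$$
Since $w\to u$ weakly in $L^2$, the convergence is strong. ∎

## 6. Proof of Theorem 3

We keep the subsequence and notation of Section 5. In view of (14), part (a) follows if, for $\xi$ as there and a.e. $(t,x)$ with $t>s$ and $u>0$,
$$[\xi\alpha]=[\xi]\,\eta/u,\qquad[\xi b(r)]=[\xi]\,b(u).\tag{18}$$
Indeed, (14) and (18) for countable determining families of $s,s',f,\xi$ show that $Q$ solves the martingale problem of (2). Part (b) then follows from Proposition 8.

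If $\beta$ is strictly increasing, then $r$ and $\alpha$ are constant under $\pi_{t,x}$, and (18) is immediate. If $\beta$ has flat pieces, $w$ may oscillate, and we must show that the oscillations are uncorrelated with the past of a particle.

Since $\beta(u)$ is a single point a.e., the segment in Step 4 is horizontal. Hence
$$\alpha=\eta/r\ \text{ and }\ F(r)=F(u)\quad\Pi\text{-a.e.},\qquad u[1/r]=1\ \text{ a.e. on }\{\eta>0\}.\tag{19}$$
The last identity holds because $\varpi_{t,x}$ cannot charge $(0,0)$ when $\eta>0$.

**Step 1: neighbours have nearly equal diffusivities.** We show that $\mathcal D^N(\sqrt\alpha)\to0$ almost surely.

Let $\mathcal H$ be the space of functions $g(t,x,r,\alpha)$ with $\|g\|_{\mathcal H}^2=\iint u[rg^2]<\infty$. On the dense subspace $C_c$ define the seminorm
$$\mathfrak q(g)=\limsup_N\mathcal D^N(g)^{1/2}.$$
By (15), $\mathfrak q\le\|\cdot\|_{\mathcal H}$, so $\mathfrak q$ extends continuously to $\mathcal H$. By (16), $u^2[g]^2\le u[rg^2]$. Hence the following two properties pass from $C_c$ to $\mathcal H$:

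- $\mathfrak q(g)^2\le\iint(u[rg^2]-u^2[g]^2)$;
- $\mathfrak q(\phi\circ g)\le\operatorname{Lip}(\phi)\,\mathfrak q(g)$ for Lipschitz $\phi$ with $\phi(0)=0$.

By (19), $u[r\alpha^2]=\eta^2=u^2[\alpha]^2$, and this function is integrable. So $\alpha\in\mathcal H$ and $\mathfrak q(\alpha)=0$. The functions $\min(\sqrt\alpha,j\alpha)$ converge to $\sqrt\alpha$ in $\mathcal H$ as $j\to\infty$, so $\mathfrak q(\sqrt\alpha)=0$.

For cutoffs $\chi\in C_c$ with $0\le\chi\uparrow1$,
$$\limsup_N\mathcal D^N(\sqrt\alpha)^{1/2}\le\mathfrak q(\chi\sqrt\alpha)+\limsup_N\Big(\int(1-\chi)^2r\alpha\,d\Pi^N\Big)^{1/2}.$$
The first term tends to $\mathfrak q(\sqrt\alpha)=0$. The second tends to zero by (17).

**Step 2: a positivity property.** Let $g(t,\omega)$ be bounded, continuous and non-anticipative. We claim that
$$\iint u^2\,[g\alpha]\,[g]\ge0\quad\text{almost surely.}\tag{20}$$
By dominated convergence we may replace $g$ by $\sigma^{-1}\int_{(t-\sigma)_+}^tg(t',\omega)\,dt'$. So assume that $g$ is Lipschitz in $t$, and use (12) with $g_i=g(t,X^i)$.

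Symmetrize the left side of (12) in $i,j$ and write
$$\tfrac12(a_i+a_j)=\sqrt{a_ia_j}+\tfrac12(\sqrt{a_i}-\sqrt{a_j})^2.$$
The first term contributes $\int_0^T\|g\sqrt{\mathsf a}\,\mu\|_\varepsilon^2\,dt\ge0$. So the left side of (12) is at least $-\|g\|_\infty^2\,\mathcal D^N(\sqrt\alpha)$, which tends to zero.

Next, $M_T\to0$ in probability for fixed $\tau$. Indeed, by (11) and (13), $\mathcal E_0$ and the total variation of the drift of $\mathcal E$ have bounded expectations. Since $\mathcal E\ge0$, optional stopping gives $\mathbb P(\sup_t\mathcal E_t>\Lambda)\le C/\Lambda$. Lemma 5 and $\kappa\to0$ then give $\langle M\rangle_T\to0$ in probability.

The first term on the right of (12) is a function of $Q^N$. It converges almost surely to
$$Y_\tau=\iint u[g\alpha]\;P_\tau*(u[g]).$$
So (12) and (13) give $\mathbb E\min(1,(Y_\tau)_-)\le C\sqrt\tau$. The functions $u[g\alpha]$ and $u[g]$ lie in $L^2$, being bounded by $C\eta$ and $Cu$. Letting $\tau\to0$ proves (20).

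**Step 3: conclusion.** In (20) take $g=\chi(t,\omega_t)(\xi(\omega)-c)$. Let $c$ range over the rationals and $\chi$ over a countable dense family in $C_c((s,T)\times\mathbb R^d)$. For a.e. $(t,x)$ with $t>s$ and $u>0$ we get
$$([\xi\alpha]-c[\alpha])\,([\xi]-c)\ge0\qquad\text{for all }c\in\mathbb R.$$
If $[\alpha]>0$, the two roots of this quadratic in $c$ must coincide, so $[\xi\alpha]=[\xi][\alpha]$. If $[\alpha]=0$, the same identity is trivial. This is the first half of (18).

On $\{\eta>0\}$, (19) gives $b(r)=F(u)\alpha/\eta$, so the second half of (18) follows from the first. If $\eta=0<u$, then $\beta$ is not strictly increasing, so (C) holds. It forces $F(u)=0$, and then $b(r)=b(u)=0$ by (19). This proves (18) and Theorem 3. ∎

## 7. Sharpness of the scaling, and what remains open

**Proposition 9.** *Let $a(r)=r^{m-1}$ with $m>1$, and let $b=0$ and $\delta=0$. If $N\varepsilon^d\to\ell\in(0,\infty)$, then $\sup_td_{BL}(\mu^N_t,u_t)$ does not tend to zero in probability.*

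*Proof.* Steps 1 and 2 of Section 5 use only that $\kappa$ is bounded. If $\mu^N$ converged to $u$, they would give $\partial_tu=\Delta\tilde\eta$ with $\tilde\eta=u[\alpha]\in L^1$. Since $w_i\ge\kappa$, we would have $\tilde\eta\ge(K(0)/\ell)^{m-1}u$.

But $\tilde\eta-u^m$ is harmonic and integrable, hence zero. So $u\ge K(0)/\ell$ a.e. on $\{u>0\}$. This is impossible, because for $t>0$ the solution of the porous medium equation is a continuous probability density. ∎

Three questions are not settled here.

1. If $u$ sits at a jump of $\beta$ on a set of positive measure, Theorems 1 and 2 apply, but the limit of the paths is not identified.
2. For drifts that violate the condition in Theorem 3(b), all limit points solve (2), but uniqueness in law is not proved.
3. The hyperbolic case, in which $F$ varies on an interval where $\beta$ is constant, is not treated.
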